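\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\meas}[1]{\liminf_{T\to\infty}\frac{1}{T}\operatorname{meas}\left\{\tau\in [0,T]: #1\right\}}

\begin{document}
\title[Universality of Dedekind zeta and Artin $L$-functions]{Universality of Dedekind zeta functions and Artin $L$-functions in a wider strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Reich, the Dedekind zeta function of a number field of degree $d\geq 2$ is universal in the strip $1-1/d<\Re(s)<1$. We prove, unconditionally and for every field of degree $d\geq 12$, that the width $1/d$ can be replaced by $(2d)^{-2/3}-(2d)^{-1}$. More generally, we obtain joint universality in such a strip for the shifts $L(s+ia\tau,\chi_j)$ of Artin $L$-functions, where $a=1,\ldots,A$ and the characters $\chi_j$ are linearly independent.
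\end{abstract}

\maketitle

\section{Introduction}

In 1975 Voronin \cite{V} proved that vertical shifts of the Riemann zeta function approximate every non-vanishing analytic function on a small disc. We call a function $L(s)$ \emph{universal} in a vertical strip $D$ if
\[
\meas{\max_{s\in \KK}|L(s+i\tau)-f(s)|<\varepsilon}>0
\]
whenever $\varepsilon>0$, the set $\KK\subset D$ is compact and has connected complement, and $f$ is continuous and zero-free on $\KK$ and analytic in its interior. The Riemann zeta function has this property in $1/2<\Re(s)<1$.

Voronin's theorem was carried over to number fields by Reich \cite{R77,R80}, but in a strip which shrinks as the degree grows.

\begin{thm}[Reich]\label{th:Reich}
Let $K$ be a number field of degree $d\geq 2$. Then $\zeta_K(s)$ is universal in the strip $1-1/d<\Re(s)<1$.
\end{thm}

Mishou \cite{Mi} obtained the same strip for Hecke $L$-functions. Bauer \cite{B} proved that Artin $L$-functions attached to linearly independent characters of a Galois group $G$ over $\mathbb{Q}$ are jointly universal in a strip of width $1/(2|G|)$. We refer to \cite{Ma} for a survey.

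All these functions are expected to be universal in $1/2<\Re(s)<1$. For $\zeta_K(s)$ with $K/\mathbb{Q}$ abelian this was shown by Gonek \cite{Go}, using the factorization into Dirichlet $L$-functions. For arbitrary fields it was deduced by Lee \cite{L} from a weak form of the density hypothesis. Without a factorization or an unproved hypothesis, the obstacle is the mean square of $\zeta_K(s)$, which the functional equation controls only for $\Re(s)>1-1/d$. One can go a little further with Heath-Brown's bound $\zeta_K(1/2+it)\ll |t|^{d/6+\varepsilon}$ from \cite{HB88}, which leads to the width $3/(2d+6)$; compare the density theorem in \cite{PS}. This is still of order $1/d$, and we know of no result for general number fields which gives a larger order of magnitude.

In this paper we obtain a width of order $d^{-2/3}$. For $d\geq 12$ define $u\geq 2$ and $\eta_d$ by
\begin{equation}\label{eq:eta}
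u(u+1)(u+2)=2d,\qquad \eta_d=\frac{u}{2d}=\frac{1}{(u+1)(u+2)}.
\end{equation}
Since $(u+1)^3>2d$, we have
\[
(2d)^{-2/3}-(2d)^{-1}<\eta_d\leq \tfrac{1}{12}.
\]
We say that a character of a finite group $G$ has \emph{index at most $d$} if it is an integral linear combination of characters induced from one-dimensional characters of subgroups of index at most $d$. By Brauer's theorem, every character has index at most $|G|$.

\begin{theorem}\label{th:main}
Let $d\geq 12$ and $A\geq 1$ be integers, and let $E/\mathbb{Q}$ be a finite Galois extension with group $G$. Let $\chi_1,\ldots,\chi_r$ be characters of $G$ of index at most $d$ which are linearly independent over $\mathbb{C}$. Let $\KK$ be a compact subset of the strip $1-\eta_d<\Re(s)<1$ whose complement is connected. For $1\leq j\leq r$ and $1\leq a\leq A$, let $f_{j,a}$ be continuous and zero-free on $\KK$ and analytic in its interior. Then, for each $\varepsilon>0$,
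\[
\meas{\max_{j,a}\max_{s\in \KK}\left|L(s+ia\tau,\chi_j)-f_{j,a}(s)\right|<\varepsilon}>0.
\]
\end{theorem}

\begin{remark}
Artin's conjecture is not assumed. If one of the shifted functions has a pole on $\KK$, the inequality is understood to fail. The choice $d=\max(12,|G|)$ is always allowed, so Bauer's width $1/(2|G|)$ is replaced by one of order $|G|^{-2/3}$.

For the Riemann zeta function, joint universality of two rationally dependent dilations $\zeta(s+ia\tau)$, $\zeta(s+ib\tau)$ is due to Pa\'nkowski \cite{P16}, who treats arbitrary real dilations in \cite{P26}. The use of orthogonal coefficients in place of independent phases is developed in \cite{LNP}. What is new in Theorem \ref{th:main} is the strip.
\end{remark}

If $E$ is the Galois closure of $K$, then $\zeta_K(s)$ is the $L$-function of the character induced from the trivial character of $\operatorname{Gal}(E/K)$. Hence the case $r=A=1$ gives the following statement.

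\begin{cor}\label{cor:Dedekind}
Let $K$ be any number field of degree $d\geq 12$. Then $\zeta_K(s)$ is universal in $1-\eta_d<\Re(s)<1$, and in particular in the strip
\[
1-\frac{1}{(2d)^{2/3}}+\frac{1}{2d}<\Re(s)<1.
\]
\end{cor}

We have $\eta_d>1/d$ for $d\geq 13$ and $\eta_d>3/(2d+6)$ for $d\geq 23$, and $d\eta_d\to\infty$. The corollary does not reach the conjectured strip $1/2<\Re(s)<1$, and that problem is left open.

The main step of the proof is an estimate for sums of $|\Nm\alpha|^{-it}$ over algebraic integers $\alpha$ of size $X$. Vinogradov's method was applied to such sums by Mitsui \cite{Mit}, Sokolovski\u{\i} \cite{So} and Coleman \cite{C} in order to find zero-free regions for a fixed field. Here the dependence of the exponent on the degree is decisive. Cancellation in one coordinate of $\alpha$ saves at most a factor $X$ in a sum of $X^d$ terms, and so cannot give a width above $1/d$. We therefore shift $\alpha$ in all coordinates at once and use Wooley's mean value theorem over $K$. The argument is modelled on Heath-Brown's one-dimensional derivative test \cite{HB17}, and the relative saving in the exponent turns out to be independent of the field.

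Throughout, $e(x)=\exp(2\pi ix)$ and $s=\sigma+it$. Implied constants may depend on the fields, ideals, characters and weight functions under consideration, as well as on $d$ and $\varepsilon$.

\section{Exponential sums}

Let $K$ be a number field of degree $n$, with ring of integers $\OK$ and different $\mathfrak{d}$. Put $V=K\otimes\mathbb{R}=\mathbb{R}^{r_1}\times\mathbb{C}^{r_2}$, and let $\|x\|$ be the largest modulus of a coordinate of $x\in V$. The trace $\Tr$ and the norm $\Nm$ extend to $V$. Fourier transforms are taken with respect to the pairing $e(\Tr(xy))$, so the lattice dual to $\OK$ is $\mathfrak{d}^{-1}$.

We shall use the critical case of Vinogradov's mean value theorem over $K$.

\begin{thm}[{Wooley \cite[Section 15]{W}}]\label{th:Wooley}
Let $k\geq 2$, $\ell=k(k+1)/2$ and $H\geq 1$. The system
\[
x_1^j+\cdots+x_\ell^j=y_1^j+\cdots+y_\ell^j\qquad(1\leq j\leq k)
\]
has $O_{K,k,\varepsilon}(H^{n\ell+\varepsilon})$ solutions with $x_i,y_i\in\OK$ and $\|x_i\|,\|y_i\|\leq H$.
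\end{thm}

Put $\mathcal{H}=\{h\in\OK:\|h\|\leq H\}$. Two points $\xi,\xi'\in V^k$ will be called \emph{neighbours} if, for each $j\leq k$, the distance from $\xi_j-\xi'_j$ to $\mathfrak{d}^{-1}$ is at most $H^{-j}$.

\begin{lemma}\label{lem:sieve}
Let $k$, $\ell$, $H$ be as in Theorem \ref{th:Wooley}, let $|c_h|\leq 1$, and put
\[
F(\xi)=\sum_{h\in\mathcal{H}}c_h\,e\Big(\sum_{j=1}^k\Tr(\xi_jh^j)\Big).
\]
Let $\xi(\alpha)\in V^k$ be points indexed by a finite set $\mathcal{A}$. Suppose that for every $\alpha$ there are at most $\nu$ indices $\alpha'$, including $\alpha$, such that $\xi(\alpha)$ and $\xi(\alpha')$ are neighbours. Then
\[
\sum_{\alpha\in\mathcal{A}}|F(\xi(\alpha))|^{2\ell}\ll \nu H^{2n\ell+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Write $\langle\xi,m\rangle=\sum_j\Tr(\xi_jm_j)$, and let $\mathcal{M}$ be the set of $m\in\OK^k$ with $\|m_j\|\leq \ell H^j$ for all $j$. Then
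\[
F(\xi)^\ell=\sum_{m\in\mathcal{M}}b(m)e(\langle\xi,m\rangle),\qquad \sum_{m}|b(m)|^2\ll H^{n\ell+\varepsilon},
\]
by Theorem \ref{th:Wooley}. By duality it is enough to show that
\begin{equation}\label{eq:dual}
\sum_{m\in\mathcal{M}}\Big|\sum_{\alpha}z_\alpha e(\langle\xi(\alpha),m\rangle)\Big|^2\ll \nu H^{n\ell}\sum_\alpha|z_\alpha|^2
\end{equation}
for all complex numbers $z_\alpha$.

Choose a Schwartz function $\Psi\geq 0$ on $V$ such that $\Psi(x)\geq 1$ for $\|x\|\leq \ell$ and $\widehat\Psi(y)=0$ for $\|y\|>1$. By Poisson summation, the sum
\[
\sum_{m_j\in\OK}\Psi(m_j/H^j)e(\Tr(\theta m_j))
\]
is $O(H^{nj})$, and it vanishes unless $\theta$ is within $H^{-j}$ of $\mathfrak{d}^{-1}$. Majorize the indicator function of $\mathcal{M}$ by $\prod_j\Psi(m_j/H^j)$ and expand the square. The left side of \eqref{eq:dual} is then $\ll H^{n\ell}\sum|z_\alpha z_{\alpha'}|$, where the sum is over pairs of neighbours. The inequality $2|z_\alpha z_{\alpha'}|\leq|z_\alpha|^2+|z_{\alpha'}|^2$ now gives \eqref{eq:dual}.
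\end{proof}

Fix a non-zero ideal $\mathfrak{a}\subset\OK$, an element $\beta\in\OK$ and a smooth function $w$ with compact support in $V^\times$. Define
\[
S(X,t)=\sum_{\alpha\in\beta+\mathfrak{a}}w(\alpha/X)\,|\Nm\alpha|^{-it}.
\]
In the next two lemmas the constants depend on $w$ only through its support and bounds for finitely many of its derivatives.

\begin{lemma}\label{lem:exp}
Let $u\geq 2$ be fixed and put $\eta=1/((u+1)(u+2))$. If $X\geq 2$ and $X^{3/4}\leq|t|\leq X^u$, then
\[
S(X,t)\ll X^{n(1-\eta)+\varepsilon}.
\]
\end{lemma}

\begin{proof}
We may suppose that $X$ is large. Write $|t|=X^\lambda$ and set
\[
k=\max(2,\lceil\lambda\rceil),\qquad \ell=\frac{k(k+1)}{2},\qquad H=X|t|^{-1/(k+1)}.
\]
Thus $k$ is bounded, $1\leq H=o(X)$, and
\begin{equation}\label{eq:H}
|t|(H/X)^{k+1}=1.
\end{equation}

\emph{Reduction to polynomial phases.} Fix a positive integer $q\in\mathfrak{a}$. The coset $\beta+\mathfrak{a}$ is invariant under translation by $q\OK$, so
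\begin{equation}\label{eq:shift}
S(X,t)=\frac{1}{|\mathcal{H}|}\sum_{\alpha\in\mathcal{A}}\sum_{h\in\mathcal{H}}w\Big(\frac{\alpha+qh}{X}\Big)|\Nm(\alpha+qh)|^{-it}.
\end{equation}
Here $\mathcal{A}=(\beta+\mathfrak{a})\cap X\Omega$, where $\Omega$ is a fixed compact neighbourhood in $V^\times$ of the support of $w$. We have $|\mathcal{A}|\ll X^n$ and $|\mathcal{H}|\asymp H^n$.

For $\|z\|<1$ we have $\log|\Nm(1+z)|=\sum_{j\geq 1}(-1)^{j-1}\Tr(z^j)/j$. Let $\phi$ be a smooth function on $V$ which equals $1$ for $\|x\|\leq 1$ and $0$ for $\|x\|\geq 2$. Then the summand in \eqref{eq:shift} equals
\[
|\Nm\alpha|^{-it}\,g_\alpha(h/H)\,e\Big(\sum_{j=1}^k\Tr(\xi_j(\alpha)h^j)\Big),
\qquad
\xi_j(\alpha)=\frac{(-q)^jt}{2\pi j}\,\alpha^{-j},
\]
where
\[
g_\alpha(x)=\phi(x)\,w\Big(\frac{\alpha+qHx}{X}\Big)\exp\bigg(it\sum_{j>k}\frac{(-1)^j}{j}\Tr\Big(\Big(\frac{qHx}{\alpha}\Big)^j\Big)\bigg).
\]
All coordinates of $\alpha$ have modulus $\asymp X$. Hence \eqref{eq:H} shows that every derivative of $g_\alpha$ is bounded uniformly in $\alpha$, $X$ and $t$, and so $\widehat{g}_\alpha(y)\ll(1+\|y\|)^{-n-1}$. Fourier inversion gives
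\[
S(X,t)\ll H^{-n}\sup_{y\in V}\sum_{\alpha\in\mathcal{A}}|F_y(\xi(\alpha))|,
\]
where $F_y$ is the sum $F$ of Lemma \ref{lem:sieve} with $c_h=e(\Tr(yh)/H)$. Let $\nu$ be the largest number of neighbours in the family $(\xi(\alpha))_{\alpha\in\mathcal{A}}$. By H\"older's inequality and Lemma \ref{lem:sieve},
\begin{equation}\label{eq:Holder}
S(X,t)\ll X^{n+\varepsilon}\Big(\frac{\nu}{X^n}\Big)^{1/(k(k+1))}.
\end{equation}

\emph{Counting neighbours.} The maps $x\mapsto x^{-k}$ and $x\mapsto x^{-(k-1)}$ are local diffeomorphisms of $V^\times$. We can therefore cover $\Omega$ by finitely many balls $B$ on which both maps are bi-Lipschitz. For $\alpha',\alpha''\in XB$ we then have
\begin{equation}\label{eq:Lip}
\|\xi_j(\alpha')-\xi_j(\alpha'')\|\asymp|t|X^{-j-1}\|\alpha'-\alpha''\|\qquad(j=k-1,k).
\end{equation}
Fix $\alpha$ and $B$, and consider the $\alpha'\in\mathcal{A}\cap XB$ for which $\xi(\alpha')$ is a neighbour of $\xi(\alpha)$. To each of them attach $\mu_{k-1},\mu_k\in\mathfrak{d}^{-1}$ such that
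\[
\|\xi_j(\alpha')-\xi_j(\alpha)-\mu_j\|\leq H^{-j}\qquad(j=k-1,k).
\]
Since $|t|\leq X^k$, the function $\xi_k$ is bounded on $\mathcal{A}$, and there are $O(1)$ possible values of $\mu_k$. By \eqref{eq:H} and \eqref{eq:Lip}, each of them confines $\alpha'$ to a set of diameter
\[
\ll X^{k+1}|t|^{-1}H^{-k}=H.
\]
On such a set $\xi_{k-1}$ varies by $O(|t|HX^{-k})$, so there are $O((1+|t|HX^{-k})^n)$ possible values of $\mu_{k-1}$. Each of these confines $\alpha'$ to a set of diameter
\[
\ll X^{k}|t|^{-1}H^{-(k-1)}=H^2/X.
\]
It follows that
\[
\nu\ll(1+|t|HX^{-k})^n(1+H^2/X)^n\ll X^{n\theta},
\]
where
\[
\theta=\max\Big(0,\frac{k\lambda}{k+1}-k+1\Big)+\max\Big(0,1-\frac{2\lambda}{k+1}\Big).
\]

\emph{The exponent.} In view of \eqref{eq:Holder}, it remains to check that
\[
\delta:=\frac{1-\theta}{k(k+1)}\geq\eta.
\]
If $k=2$, then $3/4\leq\lambda\leq 2$ and $\theta=|1-2\lambda/3|\leq 1/2$, so $\delta\geq 1/12\geq\eta$.

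If $k\geq 3$, then $k-1<\lambda\leq k$, and the second term of $\theta$ vanishes. When $\theta=0$ we get
\[
1/\delta=k(k+1)\leq(\lambda+1)(\lambda+2).
\]
When $\theta>0$ we have $\lambda>k-1/k$ and $\theta\leq 1/(k+1)$, whence
\[
1/\delta\leq(k+1)^2\leq\big(k+\tfrac23\big)\big(k+\tfrac53\big)\leq(\lambda+1)(\lambda+2).
\]
As $\lambda\leq u$, both cases give $\delta\geq\eta$.
\end{proof}

\begin{lemma}\label{lem:Poisson}
If $1\leq|t|\leq X^{3/4}$, then $S(X,t)\ll_R X^n|t|^{-R}$ for every $R>0$.
\end{lemma}

\begin{proof}
Put $w_t(x)=w(x)|\Nm x|^{-it}$. Poisson summation gives
\[
S(X,t)\ll X^n\sum_{\mu\in(\mathfrak{ad})^{-1}}|\widehat{w}_t(X\mu)|.
\]
Repeated integration by parts in the radial variable shows that $\widehat{w}_t(0)\ll|t|^{-R}$. The derivatives of $w_t$ of order $m$ are $O(|t|^m)$. Hence for $\mu\neq 0$ we have
\[
\widehat{w}_t(X\mu)\ll\Big(\frac{|t|}{X\|\mu\|}\Big)^m\leq|t|^{-m/3}\|\mu\|^{-m},
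\]
and the lemma follows on taking $m>\max(n,3R)$.
\end{proof}

\section{Approximation by finite Euler products}

From now on $u$ and $\eta=\eta_d$ are given by \eqref{eq:eta}, and we fix
\[
1-\eta<\sigma_1<\sigma_2<1.
\]
Let $K$ be a field of degree $n\leq d$, and let $\psi$ be a character of the narrow ray class group of $K$ modulo an ideal $\mathfrak{f}$. Write
\[
L(s,\psi)=\sum_{(\mathfrak{b},\mathfrak{f})=1}\frac{\psi(\mathfrak{b})}{(\Nm\mathfrak{b})^s}=\sum_{m=1}^\infty\frac{a(m)}{m^s}.
\]
The Dirichlet coefficients of both $L(s,\psi)$ and $1/L(s,\psi)$ are bounded in modulus by the $n$-fold divisor function, and hence are $O(m^\varepsilon)$. Fix a smooth function $\Phi\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{lem:short}
Let $T$ be large and $Y=(2T)^{1/(2\eta)}$. There is $c>0$ such that
\[
L(s,\psi)=\sum_{m=1}^\infty\frac{a(m)}{m^s}\Phi\Big(\frac{m}{Y}\Big)+O(T^{-c})
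\]
uniformly for $\sigma_1\leq\sigma\leq\sigma_2$ and $T\leq t\leq 2T$.
\end{lemma}

\begin{proof}
Note that $1/(2\eta)=d/u\leq d/2$. Choose $M=2^JY$, with $J$ a positive integer, so that $T^{4d+4}\leq M<2T^{4d+4}$. The Mellin transform $\widetilde\Phi(z)$ decays rapidly in vertical strips, and its only pole is a simple one at $z=0$, with residue $1$. In the formula
\[
\sum_m\frac{a(m)}{m^s}\Phi\Big(\frac mM\Big)=\frac{1}{2\pi i}\int_{\Re z=2}L(s+z,\psi)\widetilde\Phi(z)M^z\,dz
\]
we move the contour to $\Re z=-1/4$. The pole at $z=0$ contributes $L(s,\psi)$. A possible pole at $z=1-s$ contributes $O(T^{-1})$, by the decay of $\widetilde\Phi$. By the convexity bound, the new integral is $\ll M^{-1/4}T^d\ll T^{-1}$.

Put $W(x)=x^{-\sigma}(\Phi(x/2)-\Phi(x))$, which is supported in $[1,4]$. The difference between the sums with cut-offs $M$ and $Y$ is
\[
\sum_{\substack{N=2^jY\\0\leq j<J}}N^{-\sigma}\sum_m a(m)W(m/N)m^{-it}.
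\]
Since $\sigma\geq\sigma_1>1-\eta$, it is enough to prove that
\begin{equation}\label{eq:block}
\sum_m a(m)W(m/N)m^{-it}\ll N^{1-\eta+\varepsilon}\qquad(Y\leq N\leq M).
\end{equation}

Split the ideals $\mathfrak{b}$ into narrow ray classes, on each of which $\psi$ is constant. Given a class, fix an integral ideal $\mathfrak{c}$ prime to $\mathfrak{f}$ in the inverse class. The integral ideals in the given class are those of the form $(\alpha)\mathfrak{c}^{-1}$, where $\alpha\in\mathfrak{c}$ is non-zero and totally positive and $\alpha\equiv 1\pmod{\mathfrak{f}}$. The two congruence conditions define a coset $\beta+\mathfrak{cf}$. The generator $\alpha$ is unique up to the group $\mathcal{U}$ of totally positive units congruent to $1$ modulo $\mathfrak{f}$.

Let $V_+$ be the set of elements of $V^\times$ which are positive at the real places, and let $V_+^1$ be its subgroup of elements of norm $1$. By Dirichlet's unit theorem, $\mathcal{U}$ is discrete and cocompact in $V_+^1$. So there is $w_0\in C_c^\infty(V_+^1)$ with $\sum_{v\in\mathcal{U}}w_0(vx)=1$ for all $x\in V_+^1$. Define
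\[
w(x)=W\Big(\frac{\Nm x}{\Nm\mathfrak{c}}\Big)\,w_0\Big(\frac{x}{(\Nm x)^{1/n}}\Big)\qquad(x\in V_+),
\]
and $w(x)=0$ elsewhere. This is a smooth function with compact support in $V^\times$, and its derivatives are bounded uniformly in $\sigma$. Up to a factor of modulus $1$, the contribution of our class to \eqref{eq:block} is $S(X,t)$, with $\mathfrak{a}=\mathfrak{cf}$ and $X=N^{1/n}$.

Now $X^u\geq Y^{u/d}=2T\geq t$. If $t\geq X^{3/4}$, then \eqref{eq:block} follows from Lemma \ref{lem:exp}. Otherwise it follows from Lemma \ref{lem:Poisson}, because $X^n\leq M\ll T^{4d+4}$.
\end{proof}

For a Hecke or Artin $L$-function $L(s)$, let $L_{\leq z}(s)$ be the product of its Euler factors above the rational primes $p\leq z$.

\begin{lemma}\label{lem:Euler}
Let $\chi$ be a character of $G$ of index at most $d$, let $\KK$ be a compact subset of $\sigma_1<\Re(s)<\sigma_2$, and let $\delta>0$. Then the upper density of the set of $\tau\geq 0$ for which the inequality
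\[
\max_{s\in\KK}\left|\frac{L(s+i\tau,\chi)}{L_{\leq z}(s+i\tau,\chi)}-1\right|<\delta
\]
fails tends to $0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
By the Artin formalism and class field theory (see \cite[Chapter VII, \S10]{N}), the function $L(s,\chi)$ is a finite product of integral powers of functions $L(s,\psi)$ as above. This identity holds separately for the Euler factors above each rational prime. It therefore suffices to prove the assertion for $L(s)=L(s,\psi)$.

Fix $z$, and let $P(m)$ be the largest prime factor of $m$, with $P(1)=1$. The series $L_{\leq z}(s)=\sum_{P(m)\leq z}a(m)m^{-s}$ converges absolutely for $\sigma>0$. In the range of Lemma \ref{lem:short} we thus have
\[
L(s)-L_{\leq z}(s)=\sum_{P(m)>z}\frac{a(m)}{m^s}\Phi\Big(\frac mY\Big)+o(1)\qquad(T\to\infty).
\]
The mean value theorem of Montgomery and Vaughan \cite{MV} gives
\begin{align*}
\frac1T\int_T^{2T}|L(s)-L_{\leq z}(s)|^2\,dt&\ll\sum_{z<m\leq 2Y}\frac{|a(m)|^2}{m^{2\sigma_1}}\Big(1+\frac mT\Big)+o(1)\\
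&\ll z^{-1/2}+T^{-1}Y^{2(1-\sigma_1)+\varepsilon}+o(1).
\end{align*}
For small $\varepsilon$ the middle term is $o(1)$, since $Y^{2\eta}=2T$ and $1-\sigma_1<\eta$. Moreover, $1/L_{\leq z}(s)$ is a Dirichlet polynomial, and its mean square over $[T,2T]$ is $O(1)+o(1)$ with the $O$-constant independent of $z$. By the Cauchy--Schwarz inequality,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}\int_{\sigma_1}^{\sigma_2}\left|\frac{L(s)}{L_{\leq z}(s)}-1\right|d\sigma\,dt\ll z^{-1/4}.
\]
Dyadic summation gives the same bound with $[0,T]$ in place of $[T,2T]$.

The function $L/L_{\leq z}-1$ is holomorphic for $\sigma_1\leq\sigma\leq\sigma_2$. Its maximum modulus on $\KK+i\tau$ is therefore at most a constant times the integral of its modulus over $Q+i\tau$, where $Q$ is a fixed rectangle in this strip containing $\KK$ in its interior. Hence
\[
\limsup_{T\to\infty}\frac1T\int_0^T\max_{s\in\KK}\left|\frac{L(s+i\tau)}{L_{\leq z}(s+i\tau)}-1\right|d\tau\ll z^{-1/4},
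\]
and Markov's inequality finishes the proof.
\end{proof}

\section{Denseness lemma}

Let $U$ be a bounded Jordan domain with smooth boundary whose closure lies in $\sigma_1<\Re(s)<\sigma_2$. Let $B^2(U)$ be the Hilbert space of square integrable holomorphic functions on $U$. The following lower bound is contained in \cite[Lemma 2.2]{P16}, and goes back to Kaczorowski and Kulas \cite{KK}.

\begin{lemma}\label{lem:type}
Let $0\neq g\in B^2(U)$. There are constants $b,B>0$, a sequence $x_m\to\infty$ and intervals $I_m\subset[x_m,x_m+1]$ of length at least $bx_m^{-B}$ such that
\[
\left|\iint_U e^{-sx}\overline{g(s)}\,d\sigma\,dt\right|\gg e^{-\sigma_2x_m}\qquad(x\in I_m).
\]
\end{lemma}

The logarithm of the Euler factor of $L(s,\chi)$ at $p$ is $\sum_{k\geq 1}\chi(p^k)k^{-1}p^{-ks}$. Here $|\chi(p^k)|\leq\chi(1)$, and $\chi(p)$ is the value of $\chi$ on the Frobenius class of $p$ when $p$ is unramified in $E$. For $|\omega|=1$ define elements of the Hilbert space $\mathcal{B}=B^2(U)^{rA}$ by
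\[
v_p(\omega)=\bigg(\sum_{k=1}^\infty\frac{\chi_j(p^k)\omega^{ak}}{kp^{ks}}\bigg)_{j,a},\qquad
v_p^*(\omega)=\bigg(\frac{\chi_j(p)\omega^{a}}{p^{s}}\bigg)_{j,a}.
\]
A single phase $\omega$ governs all $rA$ components. We deal with this by passing to the convex hull of the curve $(\omega,\ldots,\omega^A)$.

\begin{lemma}\label{lem:dense}
Let $f\in\mathcal{B}$ and $\delta>0$. There is $\rho>0$ such that, for every sufficiently large $z$, the open set of points $(\omega_p)_{p\leq z}$ of the torus which satisfy
\[
\Big\|\sum_{p\leq z}v_p(\omega_p)-f\Big\|<4\delta
\]
has normalized Haar measure at least $\rho$.
\end{lemma}

\begin{proof}
Uniformly in $\omega$, the norms of $v_p$ and $v_p^*$ are $O(p^{-\sigma_1})$, and that of $v_p-v_p^*$ is $O(p^{-2\sigma_1})$. Choose $y$ larger than all ramified primes and such that
\begin{equation}\label{eq:tail}
\sum_{p>y}\max_\omega\|v_p-v_p^*\|<\delta,\qquad
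\sum_{p>y}\max_\omega\big(\|v_p\|^2+\|v_p^*\|^2\big)<\frac{\delta^2}{2}.
\end{equation}
Let $\mathcal{C}$ be the convex set of all finite sums
\begin{equation}\label{eq:convex}
\sum_{p>y}\bigg(\frac{\chi_j(p)c_{p,a}}{p^s}\bigg)_{j,a},\qquad c_{p,a}\in\mathbb{C},\quad|c_{p,a}|\leq\frac{1}{2A}.
\end{equation}

We claim that $\mathcal{C}$ is dense in $\mathcal{B}$. If not, there is a non-zero $g=(g_{j,a})\in\mathcal{B}$ such that $\Re\langle\,\cdot\,,g\rangle$ is bounded above on $\mathcal{C}$. For a conjugacy class $C$ of $G$, put $g_{C,a}=\sum_j\overline{\chi_j(C)}g_{j,a}$. Since the $\chi_j$ are linearly independent, we can fix $C$ and $a$ with $g_{C,a}\neq 0$. The arguments of the $c_{p,a}$ can be chosen freely, so
\begin{equation}\label{eq:conv}
\sum_{\substack{p>y\\ \operatorname{Frob}_p=C}}\left|\iint_Up^{-s}\overline{g_{C,a}(s)}\,d\sigma\,dt\right|<\infty.
\end{equation}
By the Chebotarev density theorem with error term \cite{LO}, the number of primes up to $x$ with Frobenius class $C$ is
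\[
\frac{|C|}{|G|}\operatorname{li}(x)+O\big(xe^{-c\sqrt{\log x}}\big)
\]
for some $c=c(E)>0$. Apply Lemma \ref{lem:type} to $g_{C,a}$. For large $m$ there are $\gg e^{x_m}x_m^{-B-1}$ such primes with $\log p\in I_m$. They contribute $\gg e^{(1-\sigma_2)x_m}x_m^{-B-1}$ to \eqref{eq:conv}. This tends to infinity, and the contradiction proves the claim.

Take a sum of the form \eqref{eq:convex}, supported on $y<p\leq y_1$, which is within $\delta$ of $f-\sum_{p\leq y}v_p(1)$. For these primes, let $\omega_p$ be independent random points of the unit circle whose densities with respect to Haar measure are
\[
1+2\Re\sum_{a=1}^Ac_{p,a}\omega^{-a}\geq 0.
\]
The expectation of $\omega_p^a$ is $c_{p,a}$ for $1\leq a\leq A$. Thus the chosen sum is the expectation of $\sum_{y<p\leq y_1}v_p^*(\omega_p)$. By \eqref{eq:tail} the variance of this random vector is less than $\delta^2$, so for some choice of the $\omega_p$ it is within $\delta$ of its expectation. Put $\omega_p=1$ for $p\leq y$. Using \eqref{eq:tail} again, we find that
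\[
\Big\|\sum_{p\leq y_1}v_p(\omega_p)-f\Big\|<3\delta.
\]
By continuity, this inequality holds on a set of points $(\omega_p)_{p\leq y_1}$ of positive Haar measure, say $2\rho$.

Finally, let $z>y_1$. Under Haar measure the vectors $v_p(\omega_p)$ are independent and have mean zero. By \eqref{eq:tail} and Chebyshev's inequality, $\|\sum_{y_1<p\leq z}v_p(\omega_p)\|<\delta$ with probability at least $1/2$. This event is independent of $(\omega_p)_{p\leq y_1}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We need two classical facts, both of which can be found in \cite{St}.

\begin{thm}[Kronecker--Weyl]\label{th:KW}
For every $z\geq 2$, the curve $\tau\mapsto(p^{-i\tau})_{p\leq z}$ is equidistributed in the torus. In particular, the set of $\tau\geq 0$ for which it lies in a given open set has lower density at least the Haar measure of that set.
\end{thm}

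\begin{thm}[Mergelyan]\label{th:Mergelyan}
If $\KK\subset\mathbb{C}$ is compact and $\mathbb{C}\setminus\KK$ is connected, then every function continuous on $\KK$ and analytic in its interior is a uniform limit of polynomials on $\KK$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $\sigma_1$, $\sigma_2$ and $U$ as in the previous sections, with $\KK\subset U$. Since the complement of $\KK$ is connected, each $f_{j,a}$ has a continuous logarithm on $\KK$, which is analytic in the interior. By Theorem \ref{th:Mergelyan} we may therefore assume that $f_{j,a}=\exp P_{j,a}$ for polynomials $P_{j,a}$. There is a constant $C_0$ such that $\max_{\KK}|g|\leq C_0\|g\|$ for all $g\in B^2(U)$.

Let $\delta>0$, and let $\rho$ be given by Lemma \ref{lem:dense} with $f=(P_{j,a})$. The component of $\sum_{p\leq z}v_p(p^{-i\tau})$ with index $(j,a)$ is a logarithm of $L_{\leq z}(s+ia\tau,\chi_j)$. By Theorem \ref{th:KW}, for every large $z$ the set of $\tau$ such that
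\begin{equation}\label{eq:finite}
\max_{j,a}\max_{s\in\KK}\left|\log L_{\leq z}(s+ia\tau,\chi_j)-P_{j,a}(s)\right|<4C_0\delta
\end{equation}
has lower density at least $\rho$.

The number $\rho$ does not depend on $z$, and upper density is invariant under the dilation $\tau\mapsto a\tau$. By Lemma \ref{lem:Euler} we can thus fix $z$ so large that
\begin{equation}\label{eq:ratio}
\max_{j,a}\max_{s\in\KK}\left|\frac{L(s+ia\tau,\chi_j)}{L_{\leq z}(s+ia\tau,\chi_j)}-1\right|<\delta
\end{equation}
holds outside a set of upper density at most $\rho/2$.

Hence \eqref{eq:finite} and \eqref{eq:ratio} hold together on a set of lower density at least $\rho/2$. For $\tau$ in this set, for all $j$ and $a$, and for $s\in\KK$, we have
\[
|L(s+ia\tau,\chi_j)-f_{j,a}(s)|\leq\big((1+\delta)e^{4C_0\delta}-1\big)\max_{\KK}|f_{j,a}|.
\]
The right side is less than $\varepsilon$ if $\delta$ was chosen small enough.
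\end{proof}

\end{document}
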